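# When will a finite time-varying complex system be stable?

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamical mean-field theory predicts that fluctuating interactions raise May's complexity threshold to a zero of the derivative of a Bessel function. That prediction takes the number of components $N$ to infinity before the long-time limit. We take the limits in the opposite order, prove that the threshold is correct, and obtain its exact $1/N$ correction at every correlation time. At this order the transition splits. Unstable directions appear one at a time at equally spaced complexities, and each moment has its own threshold. The stationary state near the transition has only finitely many moments, and we determine their number. Two explicit constants control all these effects. For slowly varying interactions, the stationary variance diverges below the mean-field threshold, while trajectories remain stable above it.

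## I. Introduction

A criterion derived for infinitely many components might be expected to decide the stability of any large system. For frozen random interactions the criterion is May's: stability is lost when the complexity $R$ exceeds one [1]. Ferraro et al. [2], building on Ref. [3], let the interactions fluctuate with correlation time $\tau$. Using dynamical mean-field theory (DMFT), they found that the threshold rises to the first positive root $R_c$ of

$$J'_{2\tau}(2\tau R)=0. \tag{1}$$

A real system, however, has a fixed size and runs long enough for rare configurations of its couplings to recur. Almost sure stability and stability of moments are then different properties [4], and the stationary state can have heavy tails [5]. DMFT sees neither effect.

Existing theory mostly covers two limits. At $N=\infty$, the largest Lyapunov exponent follows from a Schrödinger problem introduced in Ref. [6] and extended to fluctuating couplings in Ref. [7]. Whole Lyapunov spectra of frozen neural networks have recently been computed in that limit [8,9]. At finite $N$, isotropic white-noise couplings are exactly solvable [10,11] and have been applied to May's problem [12]. A reduction of coloured isotropic noise to white noise has also been proposed [13], but for Gaussian noise it retains only the integrated covariance and does not reproduce Eq. (1).

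In this work we treat finite $N$ and finite $\tau$ together. We obtain the leading Lyapunov exponents through order $1/N$, and the moment exponents up to orders proportional to $N$. We know of no earlier calculation of these corrections. The results are proved in the Supplemental Material (SM), and no simulations are used.

## II. Setup

We study the model of Ref. [2] at full connectance,

$$\dot x=-x+R\,W(t)\,x+h(t),\qquad x\in\mathbb R^N. \tag{2}$$

The diagonal of $W$ is zero. Its other entries are independent, centred, stationary Gaussian processes with

$$\mathbb E\,W_{ij}(t)W_{ij}(s)=N^{-1}e^{-|t-s|/\tau}.$$

The forcing $h$ is independent of $W$. Its components are independent, identically distributed, centred Ornstein–Uhlenbeck processes with positive variance and any correlation time $\tau_h$.

Let $U(t,s)$ be the propagator of $\dot x=RWx$, and write $U(t)=U(t,0)$. Its Lyapunov exponents at fixed $N$ are $\lambda_1\ge\lambda_2\ge\cdots$. The system is almost surely stable if $\lambda_1<1$ and unstable if $\lambda_1>1$. For a unit vector $x_0$, the moment exponent is

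$$g_N(p)=\limsup_{T\to\infty}T^{-1}\log\mathbb E\,|U(T)x_0|^p .$$

Our estimates hold equally for the lower limit. For $p>0$, the $p$th moment of a perturbation decays if $g_N(p)<p$ and grows if $g_N(p)>p$.

The mean-field growth rate $\Lambda>0$ is defined by the ground state [6,7]

$$-\psi''-q\psi=-\Lambda^2\psi,\qquad q(t)=R^2e^{-|t|/\tau},\qquad \psi>0,\quad \int\psi^2=1. \tag{3}$$

Explicitly, $\psi(t)\propto J_{2\tau\Lambda}(2\tau Re^{-|t|/2\tau})$, and $2\tau R$ is the first positive zero of $J'_{2\tau\Lambda}$. Equation (1) is the condition $\Lambda=1$.

## III. Stability criterion

Set $\theta(s)=R\tau(1-e^{-s/\tau})$ and define

$$\Gamma=\psi*(q\psi),\qquad m(r)=Re^{-\Lambda r}\sum_{n\ge2}\int_0^r\frac{\theta(r-s)^n}{n!}\,\frac{\theta(s)^{n-2}}{(n-2)!}\,\theta'(s)\,ds. \tag{4}$$

The two constants of the theory are

$$\boxed{D=\frac1{\Lambda^2}\int_0^\infty\Gamma(r)^2\,dr,\qquad \mu=\frac1\Lambda\left[\int_0^\infty m(r)\Gamma(r)\,dr-\frac{\Gamma(0)}2\right].} \tag{5}$$

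**Theorem.** *Fix $\tau>0$, an integer $k\ge1$, a compact interval $I\subset(0,\infty)$ and $\varepsilon>0$. There are $\eta_0>0$ and $N_0$ such that, for all $N\ge N_0$ and $R\in I$,*

$$\left|\lambda_k-\Lambda-\frac{\mu-kD}{N}\right|\le\frac{\varepsilon}{N}, \tag{6}$$

*and, for all real $p$ with $|p|\le\eta_0N$,*

$$\left|g_N(p)-p\Lambda-\frac pN\Big(\mu+\frac D2(p-2)\Big)\right|\le\frac{\varepsilon|p|(1+|p|)}{N}. \tag{7}$$

The Hellmann–Feynman formula gives $\Lambda'=\partial_R\Lambda=\Gamma(0)/(R\Lambda)>0$. In the rest of the main text, $\mu$, $D$ and $\Lambda'$ are evaluated at $R_c$.

Up to an error $o(1/N)$, the $k$th direction becomes unstable at

$$\boxed{R_k=R_c+\frac{kD-\mu}{N\Lambda'}.} \tag{8}$$

The finite system is therefore almost surely stable up to $R_1$. To the same accuracy, the moment of fixed order $p>0$ becomes unstable at

$$R^{(p)}=R_1-\frac{pD}{2N\Lambda'}. \tag{9}$$

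These thresholds govern the fluctuations sustained by the forcing. Let $\kappa_N=\sup\{p:\mathbb E|x|^p<\infty\}$ for the stationary solution of Eq. (2).

**Corollary.** *Let $R\to R_c$ as $N\to\infty$, with $N(R_1-R)$ bounded below by a positive constant. Then*

$$\kappa_N=(1+o(1))\,\frac{2\Lambda'}{D}\,N(R_1-R). \tag{10}$$

Between $R^{(2)}$ and $R_1$ the system is stable, yet its stationary variance is infinite.

The position of this window depends on $\tau$. For fast variation, $\mu\to-1$, $D\to2$ and $R_c\Lambda'\to2$ as $\tau\to0$, so that

$$\frac{R_k}{R_c}\simeq1+\frac{2k+1}{2N},\qquad \frac{R^{(p)}}{R_c}\simeq1+\frac{3-p}{2N}. \tag{11}$$

For slow variation, $\Lambda'\to1$, while $\mu\sim c_1\tau^{1/3}$ and $D\sim c_2\tau^{1/3}$ with $0<c_1<c_2$ (see SM). For every sufficiently large fixed $\tau$, it follows that

$$R^{(2)}<R_c<R_1 .$$

Equation (1) then overestimates the range of finite variance and underestimates the range of almost sure stability.

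## IV. Non-linear models

Consider the firing-rate network of Ref. [2], $\dot x_i=-x_i+\sigma\sum_jW_{ij}(t)\tanh(gx_j)$. Its linearization at the origin is Eq. (2) with $R=\sigma g$ and $h=0$. In a network of $N$ neurons, the silent state thus loses linear stability at $\sigma g=R_1+o(1/N)$. It gains one further unstable direction each time $\sigma g$ increases by $D/(N\Lambda')$.

## V. Discussion

We have shown that Eq. (1) is the limit of the true long-time threshold, and we have resolved the transition on the scale $1/N$. The constant $D$ fixes the spacing of the Lyapunov exponents, the separation of the moment thresholds and the number of finite moments. The constant $\mu$ fixes their common displacement from the mean-field value.

The results have several limits. We hold $\tau$ fixed as $N\to\infty$ and give no rate for the $o(1/N)$ error. The sign of $R_1-R_c$ is proved only for small and large $\tau$, where it is positive. For $p$ of order $N$, Eq. (7) becomes sharp only as $p/N\to0$. Reciprocal correlations and connectance below one are not treated at this order.

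---

# Supplemental Material

## A. Qualitative explanation and standard tools

We construct a norm, depending on the current couplings, whose logarithm grows at rate $\Lambda$ up to a drift and a noise variance of order $1/N$. This follows the idea of perturbed Lyapunov functions [14]. The state forgets its initial direction in a time of order one, so the drift and the variance average to constants. We evaluate the constants by counting Wick pairings. Feedback loops and the absent diagonal produce $\mu$. An exchange of partners between two ladder diagrams, the analogue of a Hikami box [15], produces $D$.

Constants $c,C>0$ are independent of $N$ and uniform for $R\in I$. An event is *very likely* if its probability is at least $1-e^{-cN}$ for large $N$. We use three standard facts.

**(G1)** [16] We have $\mathbb E\|W\|\le2$ and $\mathbb P(\|W\|>2+z)\le e^{-Nz^2/2}$. For fixed $S$, $\sup_{t\le S}\|W(t)\|$ has Gaussian tails uniformly in $N$.

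**(G2)** [16] If a set of paths $W|_{[0,S]}$ has probability at least $1/2$, its $\eta$-neighbourhood in the uniform operator norm has probability at least $1-e^{-N\eta^2/2}$. This also holds given $W(0)$. For quantities that are uniformly Lipschitz on bounded sets, it upgrades closeness in probability to very likely closeness. Moreover, a function of $W$ that is $C\sqrt N$-Lipschitz in Hilbert–Schmidt norm has Gaussian tails of width $O(1)$.

**(G3)** For a process $A_t$ and $\eta>0$, put
$$\mathcal E_\eta[A]=\limsup_{T\to\infty}\frac1{\eta T}\log\mathbb E\exp\Big(\eta\int_0^TA_t\,dt\Big).$$
This is nondecreasing in $\eta$, and $\mathcal E_\eta[A+A']\le\mathcal E_{2\eta}[A]+\mathcal E_{2\eta}[A']$. The Feynman–Kac formula and the Gaussian logarithmic Sobolev inequality give [17]
$$\mathcal E_\eta[f(W)]\le(2\tau\eta)^{-1}\log\mathbb E\,e^{2\tau\eta f(W)}.$$

In Secs. B–F, $x(t)$ and the full-rank $N\times k$ matrix $X(t)$ solve the undamped equation $\dot X=RWX$.

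## B. Ladder sums

For $v\le u$ and $v'\le u'$, let
$$\mathcal R(u,u';v,v')=\sum_{n\ge0}\int\prod_{i=1}^nq(s_i-s_i')\,ds_i\,ds_i',$$
integrated over $v<s_1<\dots<s_n<u$ and $v'<s'_1<\dots<s'_n<u'$. Set $\mathcal R=0$ for other arguments. Define
$$H^\pm(u,u')=e^{\pm\Lambda(u+u')}\psi(u-u').$$
Equation (3) gives $\partial_u\partial_{u'}H^\pm=qH^\pm$. Since $\psi(t)\le Ce^{-\Lambda|t|}$,

$$H^+(u,u')=\int_{-\infty}^u\int_{-\infty}^{u'}qH^+,\qquad H^-(u,u')=\int_u^\infty\int_{u'}^\infty qH^-. \tag{S1}$$

**Lemma 1.** *For some $\Lambda_*\in(0,\Lambda)$ and all arguments,*
$$\big|\mathcal R(u,u';v,v')-\Lambda^{-1}H^+(u,u')H^-(v,v')\big|\le Ce^{\Lambda_*(u+u'-v-v')}.$$
*Also $\mathcal R(u,u';0,0)\le H^+(u,u')/\psi(0)$.*

*Proof.* Put $T=(u+u'-v-v')/2$, $\ell=u-u'$ and $A=\partial_\ell^2+q$. The equation $\partial_u\partial_{u'}\mathcal R=q\mathcal R+\delta_v\otimes\delta_{v'}$ becomes a wave equation, with solution
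$$\mathcal R=2A^{-1/2}\sinh(2TA^{1/2})\,\delta_{v-v'}\qquad(T>0).$$
The top eigenvalue $\Lambda^2$ of $A$ is simple and isolated. Choose $\Lambda_*^2$ strictly between it and the rest of the spectrum.

Delta functions are bounded in the Sobolev space of order $-1$. By the spectral theorem, the difference $r$ in the lemma therefore has $L^2(d\ell)$ norm at most $Ce^{2\Lambda_*T}$ for $T>0$. For $T<0$ the same bound holds because $\mathcal R=0$. By (S1),
$$r=\mathbf 1_{u\ge v,\,u'\ge v'}+\int_{-\infty}^u\int_{-\infty}^{u'}qr.$$
Cauchy–Schwarz in $\ell$ now gives the pointwise bound.

Finally, (S1) shows that $H^+/\psi(0)$ is a supersolution of $f=1+\int_0^u\int_0^{u'}qf$, which is the equation for $\mathcal R(\cdot\,;0,0)$. ∎

Given the history up to time $t\ge0$, the conditional mean of $RW(u)$ is a Gaussian process with covariance $q_t/N$, where
$$q_t(u,u')=\begin{cases}q(u-u'),&\min(u,u')\le t,\\ R^2e^{-(u+u'-2t)/\tau},&\text{otherwise.}\end{cases}$$
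Thus $0\le q_t\le q$ and $q_0=\theta'\otimes\theta'$. Let $\mathcal R_t$ be the ladder sum built from $q_t$, and put $K_t=(q-q_t)H^-$. Write $qH^-=K_t+q_tH^-$ in (S1) and iterate. The $n$th remainder is at most $C(Rt+R\tau)^{2n}/n!^2$, so

$$\iint K_t(s,s')\,\mathcal R_t(s,s';u,u')\,ds\,ds'=H^-(u,u'),\qquad u,u'\ge0. \tag{S2}$$

## C. A quadratic Lyapunov function

Let $\mathcal A$ be the set of power series in the noncommuting letters $W,W^T$ that have $N$-independent coefficients and converge absolutely at every radius. Put $B_{s,u}=e^{(\theta(s)-\theta(u))W}$ and $B_s=B_{s,0}$, and define
$$P(W)=\int_0^\infty\!\!\int_0^\infty K_0(s,s')B_s^TB_{s'}\,ds\,ds',\qquad V=X^TPX.$$
The generator of $(W,X)$ is
$$\mathcal L=\frac1{N\tau}\sum_{i\ne j}\partial_{ij}^2-\frac1\tau W\cdot\nabla_W+RWX\cdot\nabla_X.$$
Set $\zeta_{jl}=\operatorname{tr}\big((W^T)^jW^l\big)-N\delta_{jl}$.

**Lemma 2.** *For $\|W\|\le7$ we have $c\le P\le C$. For all $W$,*
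$$\mathcal LV=2\Lambda V+N^{-1}X^T\Omega X,\qquad \Omega=\Omega_0+\sum_{j,l\ge0}\zeta_{jl}F_{jl}+\Omega_1.$$
*Here $\Omega_0,F_{jl}\in\mathcal A$ and $\|F_{jl}\|\le Ce^{C\|W\|}(R\tau)^{j+l}/(j!\,l!)$. Moreover $\|\Omega_1\|\le Ce^{C\|W\|}$, and $\|\Omega_1\|\le\varepsilon$ is very likely for each $\varepsilon>0$.*

*Proof.* In Fourier variables Eq. (3) has the positive kernel $\hat q$, so its ground state satisfies $\hat\psi>0$. Also
$$(q-q_0)(s,s')=\frac2\tau\int_0^{\min(s,s')}\theta'(s-r)\theta'(s'-r)\,dr.$$
For bounded continuous real $f$, it follows that
$$\iint K_0\,f\otimes f=\frac2\tau\int_0^\infty dr\int\frac{d\omega}{2\pi}\,\hat\psi(\omega)\Big|\int_r^\infty\theta'(s-r)e^{-(\Lambda+i\omega)s}f(s)\,ds\Big|^2,$$
which is positive unless $f=0$. For a unit vector $x$, projecting $B_sx$ onto $x$ bounds $x^TPx$ below by this form with $f(s)=x^TB_sx$. When $\|W\|\le7$, these functions are uniformly bounded and Lipschitz, with $f(0)=1$. The Arzelà–Ascoli theorem gives $P\ge c$. The upper bound is immediate.

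The first-order part of $\mathcal L$ maps $B_sX$ to $(R-\theta(s)/\tau)WB_sX=\partial_sB_sX$. The kernel $K_0$ vanishes on both axes and satisfies
$$-(\partial_s+\partial_{s'})K_0=2\Lambda K_0-\frac2\tau q_0H^-.$$
Integrating by parts, this part of $\mathcal L$ contributes $X^T(\cdot)X$ with the matrix

$$2\Lambda P-\frac2\tau\iint q_0H^-B_u^TB_{u'}. \tag{S3}$$

For the second-order part, use $\partial_{ij}B_s=\int_0^s\theta'(u)B_{s,u}e_ie_j^TB_u\,du$, and first sum over all $i,j$. One derivative on each factor of $P$ gives

$$\frac2\tau\iint du\,du'\,q_0B_u^TB_{u'}\int_u^\infty\!\!\int_{u'}^\infty K_0(s,s')\,\frac1N\operatorname{tr}(B_{s,u}^TB_{s',u'})\,ds\,ds'. \tag{S4}$$

Expand the trace in powers of $W$. The terms $N\delta_{jl}$ sum to $N\mathcal R_0(s,s';u,u')$, so by (S2) they cancel the second term of (S3). The rest of (S4) is $N^{-1}X^T\sum\zeta_{jl}F_{jl}X$, with the stated bound.

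Two derivatives on one factor give $N^{-1}$ times an element of $\mathcal A$, because $\sum_{ij}e_ie_j^TAe_ie_j^T=A^T$.

It remains to subtract the terms $i=j$. They equal $N^{-1}$ times products of $B$'s that contain one factor $\operatorname{diag}A$, with $A\in\mathcal A$. By permutation symmetry, (G2) and a union bound, $\operatorname{diag}A$ is very likely close to the scalar $\lim N^{-1}\mathbb E\operatorname{tr}A$. We put the scalar part in $\Omega_0$ and the difference in $\Omega_1$. ∎

## D. Loss of memory

Write $\hat X=XV^{-1/2}$.

**Lemma 3.** *There is a linear functional $\pi$ on $\mathcal A$ with the following property. Given $F\in\mathcal A$ and $\varepsilon>0$, there are a time $S$ and a very likely set $\mathcal G\subset\{\|W\|\le3\}$ such that, uniformly over $W(0)\in\mathcal G$ and all $X(0)$, it is conditionally very likely that at time $S$*
$$\|\hat X^TF\hat X-\pi(F)\mathbb 1\|\le\varepsilon,\qquad \max_i|e_i^TF\hat X|\le\varepsilon .$$

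*Proof.* First let $F$ be a word of length $d$. Write $W(t)=e^{-t/\tau}W(0)+\tilde W(t)$. Adding an independent diagonal to $\tilde W$ changes its norm by $o(1)$ in probability, so we may let all its entries fluctuate. Expand $U(S)^TF(W(S))U(S)$ in $\tilde W$. The unperturbed propagators are the $B_{s,u}$ evaluated at $W(0)$, and $R\tilde W$ has covariance $(q-q_0)/N$.

Apply Wick's formula given $W(0)$. Up to $O(1/N)$ in operator norm, only non-crossing pairings of $\tilde W$ with $\tilde W^T$ contribute. Each pair takes the normalized trace of what it encloses. All other pairings have fewer index loops, and the time-ordering factorials make the series absolutely convergent. Choose $\mathcal G$ so that sufficiently many normalized traces of words in $W(0)$ are close to their limits. This set is very likely by (G2).

There are two kinds of pairing. If no pair joins $U^T$ to $U$, every letter of the propagators is paired with a letter of $F$. There are at most $d$ such pairs, so these terms are bounded uniformly in $S$. Otherwise the outermost pair joins the earliest letters of $U^T$ and $U$. These terms sum to

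$$\int_0^S\!\!\int_0^S(q-q_0)(s,s')\,f(s,s')\,B_s^TB_{s'}\,ds\,ds', \tag{S5}$$

where $f(s,s')=\lim_NN^{-1}\mathbb E\operatorname{tr}[U(S,s)^TF(W(S))U(S,s')]$.

The same dichotomy, applied to the full process $W$, gives $f=f_0+\int_s^S\int_{s'}^Sqf$. Here $f_0$ is a bounded function of $(S-s,S-s')$. Hence
$$f(s,s')=f_0(s,s')+\int_{-\infty}^S\!\int_{-\infty}^Sq(r-r')f_0(r,r')\,\mathcal R(r,r';s,s')\,dr\,dr'.$$
Lemma 1 yields
$$f=\pi_0(F)\,e^{2\Lambda S}H^-+O(e^{\Lambda_*(2S-s-s')}),\qquad \pi_0(F)=\frac{e^{-2\Lambda S}}\Lambda\int_{-\infty}^S\!\int_{-\infty}^Sqf_0H^+.$$
The number $\pi_0(F)$ does not depend on $S$, and $\pi_0(1)=\psi(0)/\Lambda>0$. Substitution in (S5) shows that the conditional mean of $U^TFU$ is

$$e^{2\Lambda S}\big[\pi_0(F)P(W(0))+o_S(1)\big]+o_N(1). \tag{S6}$$

Each bilinear form of $U^TFU$ in fixed unit vectors has variance $O(1/N)$, by the Gaussian Poincaré inequality. By (G2), it is very likely close to its value in (S6).

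For large $S$, the bound $\|W(S)\|\le3$ is also very likely. Consequently $|\pi_0(F)|\le3^d\pi_0(1)$, and the conclusion extends to $\mathcal A$ by truncation. Since $P\ge c$, we have $\pi_0(P)\ge c\pi_0(1)>0$. We may take $X(0)$ orthonormal, as a change of basis only rotates $\hat X$. The first claim follows with $\pi=\pi_0/\pi_0(P)$.

The conditional mean of $F(W(S))U(S)$ contains only pairings of the first kind, so it is bounded uniformly in $S$. By (G2) and a union bound over $i$, all rows of $FX(S)$ are very likely $O(1)$. Since $V(S)\ge ce^{2\Lambda S}$, the second claim follows. ∎

The proof uses only finitely many words. The lemma therefore holds simultaneously for any family of series dominated by a common convergent series.

## E. The long-time limit at fixed $N$

### Drift and variance

Put $\Theta_{ij}=\hat X^T(\partial_{ij}P)\hat X$. By Itô's formula and Lemma 2, $\frac12\log\det V$ has drift $b$ and quadratic variation rate $a$ given by

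$$b=k\Lambda+\frac{\operatorname{tr}\hat X^T\Omega\hat X}{2N}-\frac1{2N\tau}\sum_{i\ne j}\operatorname{tr}\Theta_{ij}^2,\qquad a=\frac1{2N\tau}\sum_{i\ne j}(\operatorname{tr}\Theta_{ij})^2. \tag{S7}$$

Here $\Theta_{ij}=\Xi_{ij}+\Xi_{ij}^T$, with
$$\Xi_{ij}=\int_0^\infty\theta'(u)(\hat B_u\hat X)^Te_ie_j^TB_u\hat X\,du,\qquad \hat B_u=\int_u^\infty ds'\int_0^\infty ds\,K_0(s,s')B_{s',u}^TB_s.$$

In the Wick expansion of $\zeta_{jl}$, each pairing other than the ladder contributes at most one (the graphs are described in Sec. F). Hence $\bar\zeta_{jl}=\lim_N\mathbb E\zeta_{jl}$ exists and $\|\zeta_{jl}\|_{L^2}\le C^{j+l}\sqrt{(j+l)!}$. By hypercontractivity, the variables
$$Z=\sum_{j,l}\frac{(2R\tau)^{j+l}}{j!\,l!}|\zeta_{jl}|,\qquad \xi=\sum_{j,l}(\zeta_{jl}-\bar\zeta_{jl})\pi(F_{jl})$$
are bounded in every $L^r$ with $r<\infty$, and $\mathbb E\xi\to0$. Both are $C\sqrt N$-Lipschitz on $\{\|W\|\le3\}$. By (G2), they have uniformly Gaussian tails there.

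For now, define

$$2\mu=\pi(\Omega_0)+\sum_{j,l}\bar\zeta_{jl}\pi(F_{jl}),\qquad D=\frac2\tau\iint q_0\,\pi(\hat B_u^T\hat B_{u'})\,\pi(B_u^TB_{u'}). \tag{S8}$$

Section F shows that these equal (5). We have
$$\sum_{i,j}(\Xi_{ij})_{\alpha\beta}(\Xi_{ij})_{\alpha'\beta'}=\iint q_0\,(\hat X^T\hat B_u^T\hat B_{u'}\hat X)_{\alpha\alpha'}(\hat X^TB_u^TB_{u'}\hat X)_{\beta\beta'}.$$
On the event of Lemma 3 this is $\frac12\tau D\,\delta_{\alpha\alpha'}\delta_{\beta\beta'}+O(\varepsilon)$. The terms $i=j$ are $O(\varepsilon)$ by the second claim of that lemma. The reference values for (S7) are therefore
$$\bar b=k\Lambda+\frac1N\Big(k\mu-\frac{k(k+1)}2D\Big),\qquad \bar a=\frac{kD}N.$$

### Cutoff

Let $\varrho(W)=\mathbb E'\|W+W'\|$, where $W'$ is an independent copy of $W$. This function is smooth, with $\|W\|\le\varrho\le\|W\|+2$, $|\nabla\varrho|\le1$ and $|W\cdot\nabla\varrho|\le\|W\|$. Gaussian integration by parts gives $N^{-1}|\Delta\varrho|\le\mathbb E\|W'\|\le2$.

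Take a smooth function $\chi$ of $\varrho$, equal to one for $\varrho\le5$ and zero for $\varrho\ge7$, and set
$$Y=\tfrac12\chi\log\det V+\tfrac12(1-\chi)\log\det X^TX.$$
Then $|Y-\frac12\log\det X^TX|\le C$. Write $dY=b\,dt+dM$ and $d\langle M\rangle=a\,dt$. Equation (S7) holds when $\|W\|\le3$, and everywhere

$$|b|\le C(1+\|W\|),\qquad a\le C/N. \tag{S9}$$

### Averaging

We claim that for each $\varepsilon'>0$ there is $\eta>0$ such that, for large $N$,

$$\mathcal E_\eta[\pm N(b-\bar b)]\le\varepsilon',\qquad \mathcal E_{\eta N}[N|a-\bar a|]\le\varepsilon'. \tag{S10}$$

Apply Lemma 3 on $[t-S,t]$ to the series appearing above, and shrink $\mathcal G$ so that $\|\Omega_1\|\le\varepsilon$ on it. Let $G_t=1$ if $W(t-S)\notin\mathcal G$, if $W(t)\notin\mathcal G$, or if the lemma's conclusion fails at $t$. Otherwise let $G_t=0$. Then

$$N|a-\bar a|\le C(\varepsilon+G_t),\qquad \big|N(b-\bar b)-\tfrac k2\xi\big|\le C(1+Z)(\varepsilon+G_t), \tag{S11}$$

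where the second bound holds on $\{\|W\|\le3\}$.

For small $\eta$ we have $\mathcal E_{\eta N}[G]\to0$. For the first two causes of $G_t=1$, this follows from (G3). Let $G'_t$ indicate failure of the conclusion although $W(t-S)\in\mathcal G$. Write $\int G'_t\,dt=\int_0^Sds\sum_jG'_{s+jS}$. Jensen's inequality in $s$ and the Markov property give
$$\mathbb E\exp\Big(\eta N\int_0^TG'_t\,dt\Big)\le\big(1+e^{\eta NS-cN}\big)^{T/S+1},$$
which suffices for $\eta<c/S$. This proves the second part of (S10).

For the first part, use $(1+Z)G\le(1+L)G+(Z-L)_+$ for a constant $L$. With all variables restricted to $\{\|W\|\le3\}$, (G3) and the Gaussian tails give, for bounded $\eta$,
$$\mathcal E_\eta[Z]\le C,\qquad \mathcal E_\eta[\pm\xi]\le o(1)+C\eta,\qquad \lim_{L\to\infty}\sup_N\mathcal E_\eta[(Z-L)_+]=0.$$
On $\{\|W\|>3\}$ use (S9). By (G1) and (G3), $\mathcal E_\eta[N(1+\|W\|)\mathbf 1_{\|W\|>3}]\to0$ for small $\eta$. Choosing $L$, $\varepsilon$, $\eta$ and $N$ in that order proves (S10).

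### Proof of the theorem

Let $r>1$ and $r'=r/(r-1)$. The exponential martingale of $rpM$ has mean one, so Hölder's inequality gives
$$\mathbb Ee^{p(Y_T-Y_0)}\le\Big[\mathbb E\exp\Big(r'\int_0^T\big(pb+\tfrac r2p^2a\big)dt\Big)\Big]^{1/r'}.$$
The exponential martingale of $pM/r$ gives in the same way
$$\mathbb Ee^{p(Y_T-Y_0)}\ge\Big[\mathbb E\exp\Big(-\frac{r'}r\int_0^T\big(pb+\tfrac1{2r}p^2a\big)dt\Big)\Big]^{-r/r'}.$$
Suppose $|p|\le\eta_0N$, with $2r'\eta_0\le\eta$ and $rr'\eta_0^2\le\eta$. By (S10), the upper and lower growth rates of $\mathbb E\det(X^TX)^{p/2}$ both equal

$$p\bar b+\tfrac12p^2\bar a+O\Big((\varepsilon'+r-1)\frac{|p|(1+|p|)}N\Big). \tag{S12}$$

Taking $k=1$, with $\varepsilon'$ and $r-1$ small, proves (7).

The sum $\lambda_1+\dots+\lambda_k$ equals $\lim T^{-1}\mathbb E\log\|\wedge^kU(T)\|$. This norm is comparable, with constants independent of $T$, to the largest of the volumes $\det(X^TX)^{1/2}$ started from coordinate frames. Apply Jensen's inequality to (S12) at $\pm p$ and let $p\to0$. The result is $\lambda_1+\dots+\lambda_k=\bar b+o(1/N)$, and subtraction gives (6). It remains to identify the constants.

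## F. Evaluation of $\mu$ and $D$

Take $k=1$, $x(0)=e_1$ and $v_t=e^{-2\Lambda t}V(t)$. Then
$$v_t=\iint K_t(u,u')\,y(u)^Ty(u')\,du\,du',$$
where $y(0)=e_1$ and $y$ is driven by the conditional mean of $RW$ given the history up to $t$. That process has covariance $q_t/N$.

Expand $y$ in its time-ordered series. The mean of $v_t$ is a sum over two directed walks that start at vertex 1 and share an endpoint. Each Wick pairing identifies steps in pairs and produces a connected multigraph in which every edge is traversed exactly twice. If this graph has $n$ edges, its weight is:

- $(1-1/N)^n$ for a tree;
- $N^{-1}+O(N^{-2})$ if it has one cycle and no self-loop;
- zero if it has a self-loop, and $O(N^{-2})$ otherwise.

Since $q_t(u,u')\le\sqrt{q_t(u,u)q_t(u',u')}$ and $\int_0^\infty\sqrt{q_t(u,u)}\,du<\infty$, the sums converge absolutely and we may pass to the limit term by term.

On a tree the two walks coincide, and the pairing is a ladder. By (S2), $\mathbb Ev_t\to\psi(0)$. The variance is $O(1/N)$, as shown below. By Itô's formula,
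$$dv=N^{-1}v\,\hat x^T\Omega\hat x\,dt+v\sqrt{2/(N\tau)}\sum_{i\ne j}\Theta_{ij}\,d\beta_{ij},$$
with independent Brownian motions $\beta_{ij}$. Apply Lemma 3 at large times, using (G1) and the moment bounds on $Z$ for uniform integrability. We obtain

$$2\mu\,\psi(0)=\lim_{t\to\infty}\frac1t\lim_{N\to\infty}N\big(\mathbb Ev_t-\psi(0)\big),\qquad 4D\,\psi(0)^2=\lim_{t\to\infty}\frac1t\lim_{N\to\infty}N\operatorname{Var}v_t. \tag{S13}$$

Let $\Phi_t(w,w')=q_t(w,w')\mathcal R_t(w,w';0,0)$ be the sum of ladders whose last rung is at $(w,w')$. By (S2), the ladders that continue from times $(u,u')$ to the end sum to $H^-(u,u')$.

### The mean

Expanding $(1-1/N)^n$ marks one rung, and contributes $-\iint\Phi_tH^-$ at order $1/N$.

Now consider a graph with one cycle. The cycle must be directed. Otherwise both walks would be simple paths using every edge, and the graph would be a path. Each walk is then the unique simple path to the endpoint, plus full turns around the cycle, and there are two turns in total. One turn by each walk is the ladder pairing, whose graph is a tree. Hence one walk goes twice around a cycle of length $n\ge2$, and the other does not enter it.

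Apart from the term with no earlier rung, which is bounded in $t$, these graphs contribute

$$2\iint dw\,dw'\,\Phi_t(w,w')\sum_{n\ge2}\int_{w<t_1<\dots<t_{2n}}\prod_{i=1}^nq_t(t_i,t_{i+n})\,H^-(t_{2n},w'). \tag{S14}$$

Replace $q_t$ by $q$ and fix $t_{2n}=w+r$. Between successive times, the number of open pairs is $0,1,\dots,n,n-1,\dots,1$. The Laplace transform in $r$ of the integral over the loop times is therefore
$$\frac{R^{2n}}{z\prod_{j=1}^n(z+j/\tau)\prod_{j=1}^{n-1}(z+j/\tau)}.$$
The transform of $\theta^n/n!$ is $R^n/\big[z\prod_{j=1}^n(z+j/\tau)\big]$. Comparison with (4) shows that the loops sum to $e^{\Lambda r}m(r)$. This function is bounded.

### The variance

There are now four walks from vertex 1. Walks 1 and 2 share an endpoint, and so do walks 3 and 4. Only pairings that connect the two couples contribute. On a tree each couple coincides and uses up its edges, so trees are excluded.

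Suppose the graph has one cycle and it is not directed. The cycle then consists of two directed branches with a common source. The source is the root, since an edge leading into it would be traversed four times. Connectedness forces each branch to carry one walk from each couple. The branches meet, after which walks 1 and 2 continue together, as do walks 3 and 4. There are two ways to match the walks on the branches, and they give

$$2\int\Phi_t(u_1,u_3)\Phi_t(u_2,u_4)H^-(u_1,u_2)H^-(u_3,u_4)\,d^4u. \tag{S15}$$

If the cycle is directed, one walk from each couple makes a full turn. The cycle must then pass through the root, which is the only vertex shared by the two simple paths. This is (S15) with one branch empty. It is at most a constant times $\iint\Phi_t(u,u')H^-(u,0)H^-(u',0)$, which is bounded in $t$.

### Large times

Lemma 1 gives $\Phi_t\le q_tH^+/\psi(0)$. Each integrand above thus has a translation-invariant majorant that decays exponentially in the spread of its times. Configurations that straddle $t$ contribute $O(1)$. So do those lying entirely beyond $t$, because $q_t$ is integrable there.

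When all times lie in $[0,t]$, we have $q_t=q$. Far from the origin, Lemma 1 replaces $\Phi_t$ by $\Lambda^{-1}\psi(0)qH^+$. Dominated convergence and (S13) then give
$$2\mu\,\psi(0)=\frac{\psi(0)}\Lambda\Big[-\Gamma(0)+2\int_0^\infty m\Gamma\Big],\qquad 4D\,\psi(0)^2=\frac{2\psi(0)^2}{\Lambda^2}\int_{-\infty}^\infty\Gamma^2.$$
These are the formulas (5), and the theorem is proved. ∎

## G. Moments of the stationary state

For $p>0$, let $\bar g(p)=\limsup T^{-1}\log\mathbb E\|U(T)\|^p$. It obeys (7), because $\|U\|$ is comparable to the largest column norm of $U$. When $\lambda_1<1$, the stationary solution of Eq. (2) is
$$x=\int_{-\infty}^0A(s)h(s)\,ds,\qquad A(s)=e^sU(0,s).$$

Splitting the integral into unit intervals gives $|x|\le\sum_n\|A(-n)\|\,\omega_n$, where the $\omega_n$ are identically distributed and have all moments. By Hölder's inequality, $\bar g(p)<p$ implies $\kappa_N\ge p$.

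Conversely, suppose $\kappa_N>p$. Given $W$, the vector $x$ is centred Gaussian, with total variance proportional to
$$\Sigma^2=\int_{-\infty}^0\|\Psi(r)\|_{\rm HS}^2\,dr,\qquad \Psi(r)=\int_r^0e^{-(s-r)/\tau_h}A(s)\,ds.$$
All moments of a Gaussian norm are comparable, so $\Sigma$ has a finite moment of some order above $p$.

Put $1/\ell=4\big(1+R\sup_{[-T-1,-T]}\|W\|\big)$. On $[-T-\ell,-T]$ we have $\|A(s)-A(-T)\|\le\frac12\|A(-T)\|$. Average the identity $A=\Psi/\tau_h-\Psi'$ against a smooth bump on that interval and integrate by parts. This gives $\|A(-T)\|\le C\ell^{-3/2}\Sigma$. Hölder's inequality now shows that $\sup_T\mathbb E\|A(-T)\|^p<\infty$, so $\bar g(p)\le p$.

Let $\kappa^*=2\Lambda'N(R_1-R)/D$. Under the assumptions of the corollary, $\lambda_1<1$ by (6), and $\kappa^*$ is $o(N)$ and bounded away from zero. For $p$ comparable to $\kappa^*$, Eq. (7) reads
$$\frac Np\big(\bar g(p)-p\big)=\frac D2(p-\kappa^*)+o(\kappa^*).$$
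Taking $p=(1\pm\varepsilon)\kappa^*$ proves (10). ∎

## H. Cases of fast and slow interactions

Here $R=R_c$ and $\Lambda=1$.

As $\tau\to0$, the power series of the Bessel function gives $R_c^2\tau\to1$ and $\psi\to e^{-|t|}$. Thus $q$ tends to twice a delta function, and $\Gamma\to2e^{-|t|}$, with exponential domination. The total loop weight in Sec. F gives $m=O(R^4\tau^3)=O(\tau)$. Hence $\mu\to-1$, $D\to2$ and $R_c\Lambda'=\Gamma(0)\to2$.

For the slow limit, we first show that $\psi$ is log-concave. On $t>0$, the function $w=-\psi'/\psi$ is nonnegative, tends to $\Lambda$, and satisfies $w''=2ww'+q'$ with $q'<0$. If $w'\le0$ at some point, then $w'$ decreases from there on and $w\to-\infty$. This is impossible, so $w'>0$.

Let $\ell=\tau^{1/3}$, and let $a_1'$ be the first zero of $\mathrm{Ai}'$. The Airy asymptotics of Bessel functions [18] give
$$R_c-1=O(\ell^{-2}),\qquad \frac{\psi(\ell x)}{\psi(0)}\to\frac{\mathrm{Ai}(|x|+a_1')}{\mathrm{Ai}(a_1')}.$$
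Log-concavity supplies a uniform exponential majorant. Hence $\Gamma(\ell x)\to\Gamma_\infty(x)$, the autocorrelation of this Airy profile normalized by $\Gamma_\infty(0)=1$. In particular $\Lambda'\to1$.

In the loop integral for $m(r)$, every factor $q$ lies between $R^2e^{-r/\tau}$ and $R^2$. So $m(r)$ lies between the values of $e^{-r}\beta(\sinh\beta r-\beta r)$ at $\beta=Re^{-r/2\tau}$ and $\beta=R$. It follows that $m(\ell x)\to1/2$ for $x>0$, and that $m(r)\le\frac R2e^{(R-1)r}$. By dominated convergence,
$$\frac\mu{\tau^{1/3}}\to c_1=\frac12\int_0^\infty\Gamma_\infty,\qquad \frac D{\tau^{1/3}}\to c_2=\int_0^\infty\Gamma_\infty^2.$$
Convolution preserves log-concavity, so $\Gamma_\infty(x)^2\ge\Gamma_\infty(2x)$. Equality for all $x$ would make $\Gamma_\infty$ an exponential in $|x|$, whereas it is differentiable at zero. Therefore $0<c_1<c_2$.

## I. Case of fluctuating self-interactions

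Suppose the diagonal of $W$ fluctuates like the other entries. The proof is unchanged, except that $\Omega_1=0$, trees have weight one, and self-loops are allowed. Thus $D$ is the same. In $\mu$, the term $-\Gamma(0)/2$ is dropped, and $m(r)$ gains the loop of length one, $e^{-\Lambda r}\int_0^rq$.

As $\tau\to0$ at fixed $R^2\tau$, this gives $\mu\to\Lambda$ and $D\to2\Lambda$. Equation (6) becomes $\lambda_k\simeq\Lambda(N+1-2k)/N$, in agreement with the exact white-noise spectrum [10,11].
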